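\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\abs}[1]{{\lvert #1\rvert}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Resolution of symplectic circle quotients by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Niederkrüger and Pasquotto
  that the reduced space of a Hamiltonian $\S^1$--manifold at a regular
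  value has a symplectic resolution.  At each step the new form is
  given by one explicit formula, and we need neither Moser's argument
  nor a symplectic cut.

  As an application of the same formula, we resolve every symplectic
  orbifold with compact singular set.
\end{abstract}

\maketitle

\section{Introduction}

Reducing a Hamiltonian $\S^1$--manifold at a regular value produces in
general a \emph{symplectic orbifold}.  Niederkrüger and Pasquotto
\cite{NP1} proved that this orbifold has a \emph{symplectic
resolution}: it can be turned into a symplectic manifold by a
modification that stays as close to the singular set as one likes.  In
\cite{NP2} they carried out their argument directly on the level set
and extended it to torus actions.

They remove the orbits with largest stabiliser by a surgery which
creates only smaller stabilisers, and conclude by induction.  (For the
surgery in the smooth category they refer to \cite{GGK}.)  In both
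papers the surgery is a symplectic cut \cite{Lerman} with respect to an
auxiliary circle action, and most of the work goes into making this cut
possible.  One averages the form over the auxiliary action, compares
the result with the original form by an equivariant Moser isotopy,
constructs a moment map, and shows that it is a Morse--Bott function of
index zero.  Then one has to analyse a second symplectic reduction, and
finally to construct the resolution map.

We keep their induction and the underlying smooth surgery, and dispense
with all of these steps.  The auxiliary action serves only to define
the patch that is glued in, and it is never required to preserve the
given form.  We pull this form back by a map that squeezes the patch
into a tube of radius about $t$, and add $t^2$ times a fixed closed
form, see \eqref{eq: formula}.  The result is non-degenerate for small
$t$ by Thurston's argument for fibrations \cite{Thurston}, which
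reduces the question to a single fibre.  The squeezing map is at the
same time the gluing map and the resolution map.  The only tools are
Cartan's formula, Taylor's formula and basic facts on compact group
actions.

Thurston's argument was used for blow-ups by McDuff \cite{McDuff}.
Muñoz and Rojo \cite{MR} use a fibration argument, together with
algebraic resolution of singularities and a symplectic neighbourhood
theorem, to resolve orbifolds whose isotropy is locally constant along
the singular set.  Resolutions are also known for isolated
singularities \cite{CFM} and in dimension four \cite{Chen, MMR}.  In
Section~\ref{sec: application}, which is not needed for the main
theorem, we show that our surgery resolves any symplectic orbifold with
compact singular set.  To our knowledge this statement is new.

\subsection{Isolated singularities}

The following model, which is a weighted blow-up \cite{Godinho}, may
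help in reading the general construction.  Let $\Z_k$ act on $\C^n$
with exponents $0<a_j<k$ coprime to $k$, and let $\lambda$ be the
standard contact form on the ellipsoid
$S=\{\sum a_j\abs{u_j}^2=2k\}$.  Away from the origin, $\C^n/\Z_k$ is
the cone $(S/\Z_k)\times(0,\infty)$ with the form $d(\rho^2\lambda)$,
where $\rho$ is the second coordinate.  Now let the circle act on
$S\times\C$ with weights $(a_1,\dotsc,a_n,-k)$.  Writing $z=x+iy$ for
the last coordinate and $r=\abs{z}$, the form
\begin{equation*}
  d\bigl((1+r^2)\lambda\bigr)+2\,dx\wedge dy
\end{equation*}
descends to the quotient.  If we make $z$ real and positive and put
$\rho^2=1+r^2$, the part $z\ne0$ of the quotient becomes the part
$\rho>1$ of the cone.  The quotient can therefore take the place of
$\C^n/\Z_k$, and its isotropy groups have order at most $\max a_j<k$.

Along a stratum of positive dimension, the given form agrees with such
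a linear model only to leading order.  We will see that this is enough.

\section{Symplectic orbifolds as quotients of presymplectic
  $\S^1$--manifolds}

We write $\S^1=\R/2\pi\Z$, and $\Z_k$ for its subgroup of order $k$.  A
circle action $\beta$ is regarded as a $2\pi$--periodic flow $\beta_s$
with generator $X_\beta$.  As in \cite{NP2}, we retain from a
Hamiltonian $\S^1$--manifold only the level set.

\begin{defi}
  A \textbf{presymplectic $\S^1$--manifold} is a manifold $P$ with a
  circle action $\beta$ without fixed points and a closed $2$--form
  $\omega$ such that $\ker\omega=\R X_\beta$ everywhere.
\end{defi}

By Cartan's formula $\omega$ is invariant.  It is symplectic on each
slice, so $M=P/\S^1$ is a symplectic orbifold, and a symplectic
manifold if the action is free.  The \textbf{singular set}
$\Sigma\subset M$ consists of the orbits that are not free.

A regular level set $P$ of the moment map $H$ of a Hamiltonian
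$\S^1$--manifold is presymplectic: the equation $i_{X_\beta}\omega=dH$
says that $X_\beta$ does not vanish on $P$ and spans the symplectic
orthogonal of $TP=\ker dH$.  In this case $M$ is the reduced space.

\subsection{Symplectic resolutions}

\begin{defi}
  Let $U$ be a neighbourhood of $\Sigma$.  A \textbf{symplectic
  resolution of $M$ supported in $U$} is a symplectic manifold
  $(\widetilde M,\widetilde\omega)$ with a continuous proper surjection
  $p:\,\widetilde M\to M$ that is a diffeomorphism over $M-\Sigma$ and
  satisfies $p^*\omega=\widetilde\omega$ over $M-U$.
\end{defi}

\begin{theorem}[Niederkrüger--Pasquotto]\label{main}
  Let $M$ be the reduced space of a Hamiltonian $\S^1$--manifold at a
  regular value or, more generally, the quotient of a presymplectic
  $\S^1$--manifold, with compact singular set $\Sigma$.  Then $M$ has a
  symplectic resolution supported in any given neighbourhood $U$
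  of~$\Sigma$.
\end{theorem}

\begin{remark}
  Taking for $U$ the $\epsilon$--neighbourhood of $\Sigma$, we obtain
  the $\epsilon$--resolution of \cite[Theorem~2]{NP1}.  Compactness of
  $\Sigma$ is used tacitly in \cite{NP1}, to find a largest stabiliser
  and tubes of uniform radius, and it is stated in \cite{NP2}.  The
  definition in \cite{NP1} does not ask that $p$ be proper or onto.  If
  it is read literally, then for non-compact $\Sigma$ the inclusion of
  $M-\Sigma$ satisfies it, so no case of that statement is lost.
\end{remark}

\subsection{The minimal stratum}\label{sec: stratum}

By the slice theorem, the stabiliser of a point contains those of all
nearby points.  Thus $\Sigma$ is closed, and if it is compact and
non-empty, there is a largest order $k\ge2$ of a stabiliser.  The
points with stabiliser $\Z_k$ are then exactly the fixed points of
$\zeta:=\beta_{2\pi/k}$.  They form a compact submanifold of $P$, the
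\textbf{minimal stratum}.  Let $B$ be one of its components.  The
circle $\S^1/\Z_k$ acts freely on $B$, so $Y:=B/\S^1$ is a closed
manifold.

The automorphism $d\zeta$ of $TP|_B$ has finite order, so the image $N$
of $d\zeta-1$ is an invariant complement to its kernel $TB$.  For
$v\in T_bP$ and $w\in T_bB$ we have
$\omega(d\zeta\,v-v,w)=\omega(d\zeta\,v,d\zeta\,w)-\omega(v,w)=0$.
Therefore
\begin{equation}\label{eq: splitting}
  TP|_B=TB\oplus N\;,\qquad \omega(N,TB)=0\;.
\end{equation}
Since $\ker\omega=\R X_\beta$ lies in $TB$, it follows that the fibres
$N_b$ are symplectic vector spaces and that $\omega|_{TB}$ descends to
a symplectic form $\omega_Y$ on $Y$.  We put $\dim Y=2m$ and
$\dim N_b=2n$, so that $\dim P=2m+2n+1$.

\section{Construction of the resolution}\label{sec: construction}

Let $B$ be as above, and suppose that $n>0$.  We first define a bundle
$D\to Y$ with smaller stabilisers, then we put a presymplectic form on
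a part of it, and finally we glue this patch in place of~$B$.

\subsection{An auxiliary circle action on the normal bundle}

Choose a $\beta$--invariant complex structure on $N$ compatible with
$\omega$, and set $\abs{v}^2=\omega(v,iv)$.  Then $N$ is the orthogonal
sum of the subbundles on which $d\zeta$ acts by $e^{2\pi ia/k}$, where
$0<a<k$.  Write $v=\sum v_a$ accordingly.  Following \cite{NP1}, we
define two further flows on $N$ by
\begin{equation*}
  \phi_s(v):=\sum e^{ias}\,v_a
  \qquad\text{and}\qquad
  \tau_s:=\phi_{s/k}\circ\beta_{-s/k}\;.
\end{equation*}
The flows $\phi$ and $\beta$ commute, are unitary on the fibres, and
agree at time $2\pi/k$.  Hence $\tau$ is a circle action.  It is free,
because it covers a free action of $\S^1/\Z_k$ on $B$.  All three
actions preserve the bundle of ellipsoids
\begin{equation*}
  S:=\Bigl\{u\in N\Bigm|\,\sum a\,\abs{u_a}^2=2k\Bigr\}\;.
\end{equation*}

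On each fibre $N_b$ let $\lambda$ be the Liouville form,
$\lambda_v=\frac12\,\omega(v,\cdot)$.  It restricts to a contact form
on the ellipsoid $S_b$, where $\lambda(X_\phi)=k$.  As $X_\beta$ is
nowhere tangent to the fibres $S_b$, there is a $1$--form $\theta$ on
$S$ with
\begin{equation*}
  \theta(X_\beta)=0\qquad\text{and}\qquad
  \theta|_{TS_b}=\lambda\quad\text{for all }b\in B\;.
\end{equation*}
Averaging preserves both conditions, so we may take $\theta$ to be
invariant under $\beta$ and $\phi$.  Since
$X_\tau=(X_\phi-X_\beta)/k$, we have $\theta(X_\tau)=1$.  In other
words, $\theta$ is a connection form on the principal circle bundle
$S\to S/\tau$.

Let $D$ be the associated complex line bundle.  Its points are the
classes $[u,z]$ with $u\in S$ and $z\in\C$, where
$[\tau_su,z]=[u,e^{is}z]$.  We put $r=\abs{z}$ and identify
$S\times(0,\infty)$ with $\{r>0\}\subset D$ by $(u,r)\mapsto[u,r]$.  In
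this way $\theta$ becomes a form on $\{r>0\}$.  The projection
$S\to B$ induces a submersion $\pi:\,D\to Y$, and the circle acts on
$D$ by $\beta_s[u,z]=[\beta_su,z]$.

The action $\tau$ is simply transitive on the orbit of any $b\in B$.
Hence $(u,z)\mapsto[u,z]$ identifies $S_b\times\C$ with the fibre of
$\pi$ over this orbit.  Since $\beta_s=\tau_{-ks}\circ\phi_s$, the
action on this fibre is
\begin{equation}\label{eq: action}
  \beta_s(u,z)=\bigl(\phi_su,\,e^{-iks}z\bigr)\;.
\end{equation}

\begin{propo}\label{patch}
  The bundle $D$ has the following properties:
  \begin{itemize}
  \item[(i)] all stabilisers of $\beta$ on $D$ have order less than
    $k$;
  \item[(ii)] the form $\eta:=d\bigl((1+r^2)\,\theta\bigr)$ extends
    smoothly to $D$, and the restriction of $\eta^n$ to any fibre of
    $\pi$ is nowhere zero.
  \end{itemize}
\end{propo}
\begin{proof}
  (i) Every $u\in S_b$ has a component $u_a\ne0$.  By
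  \eqref{eq: action}, the stabiliser of $(u,z)$ lies in $\Z_a$, and
  $a<k$.

  (ii) A local section of $S\to S/\tau$ gives a fibre coordinate
  $z=x+iy=re^{i\psi}$ on $D$, in which $\theta=d\psi+\gamma$ for a
  $1$--form $\gamma$ on the base.  Thus
  \begin{equation*}
    \eta=d\bigl((1+r^2)\,\gamma\bigr)+2\,dx\wedge dy\;,
  \end{equation*}
  which is smooth.  On $S_b\times\C$ this formula holds with
  $\gamma=\lambda$.  There it restricts on the $2n$--dimensional
  subspaces $\ker\lambda\oplus\C$ to the non-degenerate form
  $(1+r^2)\,d\lambda+2\,dx\wedge dy$.
\end{proof}

\subsection{Surgery along the minimal stratum}

Our patch is $V:=\{r<3\}\subset D$.  Fix a smooth function $g=g(r)$
with
\begin{equation*}
  g=0\ \text{ for }r\le1\;,\qquad g'>0\ \text{ for }r>1\;,\qquad
  g^2=1+r^2\ \text{ for }r\ge2\;.
\end{equation*}
The exponential map of an invariant metric on $P$ identifies a
neighbourhood of the zero section of $N$ with a neighbourhood of $B$.
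For small $t$ we define the equivariant map
\begin{equation*}
  q_t:\,S\times(0,3)\to P\;,\qquad
  q_t(u,r):=\exp\bigl(t\,g(r)\,u\bigr)\;.
\end{equation*}
If $t>0$, it maps $\{1<r<3\}$ diffeomorphically onto the complement of
$B$ in a tube around $B$, and this tube shrinks to $B$ as $t\to0$.  If
$t=0$ or $r\le1$, then $q_t$ is the projection to $B$, and
$q_t^*\omega=\pi^*\omega_Y$.  Now set
\begin{equation}\label{eq: formula}
  \omega_t:=q_t^*\omega+t^2\,d\bigl((1+r^2-g^2)\,\theta\bigr)\;.
\end{equation}
For $r\ge2$ this is $q_t^*\omega$.  For $r\le1$ it is
$\pi^*\omega_Y+t^2\eta$, so by Proposition~\ref{patch} it extends to a
smooth family of closed forms on all of $V$.

\begin{propo}\label{nondegenerate}
  For all sufficiently small $t>0$, the patch $(V,\omega_t)$ is a
  presymplectic $\S^1$--manifold.
\end{propo}
\begin{proof}
  The forms $\omega$ and $\theta$ are $\beta$--invariant and annihilate
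  $X_\beta$, so the same is true of $\eta$ and $\omega_t$.  Where
  $r\ge2$, the kernel of $\omega_t=q_t^*\omega$ is one-dimensional.  It
  remains to show that $\omega_t^{m+n}$ has no zero on the compact set
  $\{r\le2\}$.

  We expand $\omega_t$ in powers of $t$.  As $\omega$ is closed,
  Cartan's formula gives
  \begin{equation*}
    \frac{d}{dt}\,q_t^*\omega
    =d\bigl(\omega(\dot q_t,\,dq_t(\cdot))\bigr)\;.
  \end{equation*}
  This vanishes at $t=0$ by \eqref{eq: splitting}, because
  $\dot q_0=g(r)\,u$ lies in $N$ and $dq_0$ takes values in $TB$.
  Hence, uniformly on $\{r\le2\}$,
  \begin{equation*}
    \omega_t=\pi^*\omega_Y+t^2\kappa+O(t^3)\;,
  \end{equation*}
  where $\kappa$ is an invariant $2$--form on $V$ that annihilates
  $X_\beta$.

  We claim that $\kappa$ and $\eta$ have the same restriction to each
  fibre $S_b\times\{\abs{z}<3\}$ of $\pi|_V$.  On the hypersurface
  $S_b\times(0,3)$ of this fibre, $q_t$ is the map
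  $(u,r)\mapsto g(r)\,u\in N_b$ followed by $v\mapsto\exp_b(tv)$.  The
  second map pulls $\omega$ back to $t^2\,d\lambda+O(t^3)$, and the
  first pulls $\lambda$ back to $g^2\lambda$.  Since $\theta$ restricts
  to $\lambda$, we find on this hypersurface
  \begin{equation*}
    \kappa=d(g^2\lambda)+d\bigl((1+r^2-g^2)\,\lambda\bigr)=\eta\;.
  \end{equation*}
  By \eqref{eq: action}, every orbit in the fibre with $z\ne0$ crosses
  the hypersurface transversely.  Both forms are invariant and
  annihilate $X_\beta$, so the claim holds where $z\ne0$, and by
  continuity everywhere.

  Because $\omega_Y^{m+1}=0$, the binomial formula yields
  \begin{equation*}
    \omega_t^{m+n}=\binom{m+n}{n}\,t^{2n}\,
    \pi^*\omega_Y^m\wedge\kappa^n+O(t^{2n+1})\;.
  \end{equation*}
  The form $\pi^*\omega_Y^m\wedge\kappa^n$ has no zero, since
  $\omega_Y^m$ has none on $Y$ and, by the claim and
  Proposition~\ref{patch}.(ii), $\kappa^n$ has none on the fibres.  By
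  compactness, this term dominates for small $t>0$.
\end{proof}

Fix such a $t$, so small that the image of $q_t$ lies over $U$, and let
\begin{equation*}
  P_1:=(P-B)\cup_{q_t}V\;,
\end{equation*}
where $\{1<r<3\}$ is identified with its image under $q_t$.  This is
the $\S^1$--manifold obtained from $P$ by removing the open tube bounded
by $q_t(\{r=2\})$ and inserting the compact disc bundle $\{r\le2\}$.
The form $\omega_t$ on $V$ and the form $\omega$ outside the tube agree
on their common domain $\{2\le r<3\}$, so together they make $P_1$
presymplectic.

As a set, $P_1$ is the disjoint union of $P-B$ and $\{r\le1\}$.  Let
\begin{equation*}
  p_1:\,P_1/\S^1\to M
\end{equation*}
be induced by the identity on the first part and by
$\pi:\,\{r\le1\}\to Y\subset M$ on the second.  This surjection is
continuous, being induced by $q_t$ on $\{0<r<3\}$ and by $\pi$ on
$\{r<1\}$.  It is proper because $\{r\le2\}$ is compact.  It is an
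isomorphism of orbifolds over $M-Y$, and it preserves the forms over
$M-U$.

\subsection{Proof of Theorem \ref{main}}

If $\Sigma$ is empty, there is nothing to prove.  Otherwise choose $B$
as in Section~\ref{sec: stratum} and form $P_1$ and $p_1$.  (If $n=0$,
then $B$ is a component of $P$.  In this case we just replace the
action on $B$ by the free action of $\S^1/\Z_k$, and $p_1$ is the
identity.)  By Proposition~\ref{patch}.(i), the set of points with
stabiliser $\Z_k$ has lost one component, and no larger stabiliser has
appeared.  The new singular set is closed and contained in
$p_1^{-1}(\Sigma)$.  It is therefore compact, and we can repeat the
step with the neighbourhood $p_1^{-1}(U)$.

After finitely many steps $k$ decreases, and after finitely many more
the action is free.  The last quotient is a symplectic manifold
$\widetilde M$.  The composition $p=p_1\circ p_2\circ\dotsb$ is a proper
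continuous surjection onto $M$, a diffeomorphism over $M-\Sigma$, and
symplectic over $M-U$.  \qed

\section{Application}\label{sec: application}

\subsection{Equivariant surgery}

For a compact connected Lie group, we call a manifold
\textbf{presymplectic} if it carries a locally free action of the group
and a closed $2$--form whose kernel at each point is the tangent space
of the orbit.  Let $P$ be a presymplectic $G\times\S^1$--manifold, and
let $\beta$ be the action of the second factor.  Suppose that $B$ is a
compact connected invariant submanifold of positive codimension, that
$\beta$ has constant stabiliser $\Z_k$ on $B$ for some $k\ge1$, and
that there is an invariant splitting \eqref{eq: splitting}.  We can
then carry out the surgery of Section~\ref{sec: construction} with
three adjustments.
\begin{itemize}
\item The exponents $a$ are taken in $\{1,\dotsc,k\}$.  The stabilisers
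  of $\beta$ on $D$ have order at most the largest exponent that
  occurs.
\item The complex structure, the metric and $\theta$ are chosen to be
  $G$--invariant as well, and $\theta$ is chosen to vanish on the
  $G\times\S^1$--orbits.  This is possible because the action on $B$ is
  locally free, so that no non-zero vector is tangent both to an orbit
  and to a fibre $S_b$.
\item The kernel of $\omega_Y$ is now the tangent space of the
  $G$--orbits, and $2m$ denotes the rank of $\omega_Y$.  Thus
  $\dim P=2m+2n+1+\dim G$.
\end{itemize}
The group $G$ acts on $D$ through its action on $S$.  The action of
$G\times\S^1$ on $D$ is locally free, because $G$ acts locally freely on
$Y$ and $\S^1$ does so on the fibres of $\pi$.  Its orbits are tangent
to the kernel of $\omega_t$ by \eqref{eq: formula}.  The proof of
Proposition~\ref{nondegenerate} needs only $\omega_Y^m\ne0$ and
$\omega_Y^{m+1}=0$, so it again gives $\omega_t^{m+n}\ne0$.  Hence
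$P_1$ is a presymplectic $G\times\S^1$--manifold, and $p_1$ is
$G$--equivariant.

\subsection{Arbitrary symplectic orbifolds can be resolved}

Orbifolds are understood here to be effective.  The first step below
makes the isotropy groups abelian by ordinary blow-ups.  This idea
comes from algebraic geometry \cite{RY, BR}; see \cite{AB} for
resolutions of normally complex orbifolds.  The second step is the
induction on circle factors from \cite{NP2}.

\begin{coro}
  A symplectic orbifold $M$ with compact singular set $\Sigma$ has a
  symplectic resolution supported in any given neighbourhood $U$
  of~$\Sigma$.
\end{coro}
\begin{proof}
  We may assume that $M$ is connected, of dimension $2d$.  Choose a
  compatible almost complex structure and put $K=\mathrm{U}(d)$.  The
  unitary frame bundle, with the pull-back of the symplectic form, is a
  presymplectic $K$--manifold with quotient $M$, and its stabilisers
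  are the isotropy groups of $M$.

  We will modify it by surgeries whose centres consist of orbits that
  are not free.  As in the proof of Theorem~\ref{main}, such orbits
  always form a compact set lying over $\Sigma$, and the form need only
  be changed over $U$.  All manifolds that occur are connected and
  contain free orbits, so the centres have positive codimension.  It
  suffices to arrive at a free action: the composition of the maps
  between the orbit spaces is then the resolution.

  \emph{Step 1.}  Let $P$ be the presymplectic $K\times\T$--manifold
  obtained so far, where $\T$ is a torus (trivial at the start).
  Suppose that the largest order $l$ of a $K$--stabiliser exceeds $1$,
  and let $B$ be a component of the set where it is attained.  If
  $b\in B$ has $K$--stabiliser $\Gamma$ and $K$--slice $Q$, then near
  $b$ the set $B$ is given by
  $K\times_\Gamma Q^\Gamma\subset K\times_\Gamma Q$.  Thus $B$ is a
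  compact invariant submanifold with
  \begin{equation*}
    T_bB=\ker\omega+(T_bP)^\Gamma\;.
  \end{equation*}
  It follows that $T_bB/\ker\omega$ is the fixed space of $\Gamma$ in
  $T_bP/\ker\omega$, and hence a symplectic subspace.  Any invariant
  complement $N$ to $\ker\omega$ in the $\omega$--orthogonal of $TB$
  therefore satisfies \eqref{eq: splitting}, and $\Gamma$ fixes no
  non-zero vector of $N_b$.

  Replace $P$ by $P\times\S^1$, with the pulled-back form and a new
  circle $\beta$ rotating the second factor.  This does not change the
  orbit space.  Perform the surgery along $B\times\S^1$, with
  $G=K\times\T$ and $k=1$.  Here $\tau$ is simply transitive on the new
  factor, so as a $G$--manifold $D$ is the product of a sphere bundle
  of $N\to B$ with $\C$.  Its $K$--stabilisers are thus proper subgroups
  of the groups $\Gamma$, and we have removed one component with
  $K$--stabilisers of order $l$.  After finitely many repetitions $K$
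  acts freely.  Dividing by $K$, we obtain a presymplectic
  $\T$--manifold for some torus $\T$.

  \emph{Step 2.}  If $\T$ is not trivial, write $\T=G\times\S^1$.  The
  submanifold $B$ and the bundle $N$ that Section~\ref{sec: stratum}
  associates with the second factor are $G$--invariant.  The surgeries
  in the proof of Theorem~\ref{main} can therefore be performed
  equivariantly, and they make this circle act freely.  Dividing by it
  leaves a presymplectic $G$--manifold, and we finish by induction on
  $\dim\T$.
\end{proof}

\end{document}
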